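\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Claim}[2]{\par\medskip\noindent{\sc Claim #1:} {\sl #2}\par\smallskip}
\newcommand{\ecp}{\hfill$\Diamond$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{N}}
\newcommand{\Cyc}{\mathfrak{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Av}{\mathsf{Av}}
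\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}

\title{Asymptotic Randomization of Periodic Configurations\\ by Linear Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A=\Z/p$ ($p$ prime), and let $\Phi$ be a linear cellular automaton (LCA) on $\A^\Z$. The iterates of $\Phi$ drive many random initial conditions to the Haar measure $\eta$. We show that on large rings no initial randomness is needed. If $\Phi=1+\sigma$, and $N\to\infty$ through a density-one subset of the integers prime to $p$, then \emph{every} configuration of least period $N$ spends all but $o(1)$ of its time with block frequencies close to those of $\eta$. Thus the individual periodic orbits of Ledrappier's system equidistribute for almost all odd periods. The result extends to all two-term LCA and, for a smaller family of periods (such as the powers of a prime), to all LCA.

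The proof rests on a decay theorem for Gowers--Host--Kra averages of unbounded order. This also gives measure rigidity with no entropy hypothesis: if the neighbourhood of $\Phi$ lies in no proper arithmetic progression, then $\eta$ is the only nonatomic shift-invariant measure preserved by all the dilates $\Phi(\sigma^k)$.
\end{abstract}

Let $p$ be prime, let $\A:=\Z/p$, and let $\sigma$ be the shift on $\A^\Z$, so that $(\sigma\bx)_n=x_{n+1}$. A \emph{linear cellular automaton} (LCA) is a map
\begin{equation}\label{LCA}
\Phi\ =\ \sum_{f\in\F}\varphi_f\,\sigma^f,
\end{equation}
where $\F\subset\Z$ is finite, $K:=\#\F\ge2$, and the coefficients $\varphi_f\in\A$ are nonzero. The \emph{span} of $\Phi$ is $\gcd(\F-\F)$. We call $\Phi$ \emph{primitive} if its span is $1$, and \emph{two-term} if $K=2$. Let $\eta$ be the Haar measure on $\A^\Z$. One says that $\Phi$ \emph{asymptotically randomizes} a measure $\mu$ if $\Phi^n\mu\to\eta$ along a set of times of density one.

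Randomization was discovered for Bernoulli measures by Miyamoto and Lind \cite{Miyamoto,Lind}. It has been extended to wide classes of measures with decaying correlations \cite{FMMN,PY1,PY2}, to matrix coefficients \cite{HST}, and to polynomial sequences of times \cite{SS}. Pivato and Yassawi \cite{PY3} dispensed with full support, gave a Fourier criterion for randomization by $1+\sigma$, and constructed randomized measures of zero entropy. Even these last measures are built from an infinite supply of independent random bits, which the automaton adds together. It is not understood which initial conditions are randomized \cite{Taati}, or how much randomness they must contain. The companion theorems on invariant measures meet the same obstacle, since they assume positive entropy \cite{HMM,Sablik,Tal}.

We study the extreme case in which the initial condition is a single configuration $\by$ on the ring $\Z/N$. Its block frequencies are recorded by the measure $\mu_\by:=\frac1N\sum_{v=1}^N\delta_{\sigma^v\by}$, which has finite support, zero entropy, and no decay of correlations. The sequence $\Phi^n\mu_\by$ is eventually periodic, so it cannot converge to $\eta$, and the question is whether it comes close when $N$ is large. If $\R\subset\N$ is infinite, we say that $\Phi$ \emph{randomizes the rings $\R$} if, for every weak* neighbourhood $U$ of $\eta$,
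\[
\min_{\by\text{ of least period }N}\ \mathsf{density}\,\{n\in\N\ ;\ \Phi^n\mu_\by\in U\}\ \longrightarrow\ 1
\qquad\text{as }\ \R\ni N\to\infty .
\]
No exceptional configurations are allowed. If $N$ is prime, the minimum is over all nonconstant $\by$. Let $\ord_N(p)$ be the multiplicative order of $p$ modulo $N$.

\begin{main}
Let $\Phi$ be an LCA of span $g$, and consider only ring lengths prime to $pg$.
\begin{itemize}
\item[\bf(a)] If $\Phi$ is two-term, then $\Phi$ randomizes a set of rings of relative density one. For each $\delta\in(0,\frac13]$, it also randomizes the set of primes $N$ with $\ord_N(p)\ge N^\delta$, which contains almost all primes.
\item[\bf(b)] Every $\Phi$ randomizes the set of rings whose prime factors lie in a given finite set of primes. It also randomizes any infinite set of primes along which $\ord_N(p)=N^{1-o(1)}$.
\end{itemize}
\end{main}

For $p=2$, part (a) covers the elementary rules 60, 90 and 102. It says that each individual periodic orbit of Ledrappier's $\Z^2$-action is close to equidistributed, for almost every odd least horizontal period. Some odd periods must be excluded (Example \ref{X:bad}). Earlier work on LCA on rings concerns the number and lengths of the cycles \cite{MOW,BS}. Even when $2$ is a primitive root modulo $N$, the lower bounds on cycle length in \cite{BS} have the form $e^{c\sqrt N}$, whereas there are $2^N$ configurations. These bounds give no entropy in the limit.

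Our starting point, as in \cite{GS,BS}, is that a $p$-th power of $\Phi$ is a dilate of $\Phi$, so each cycle on a ring is preserved by many dilates. A product of $d$ dilates takes a weighted sum of a configuration over a `grid' of $K^d$ sites. In \S\ref{S:poisson}, we prove a Poisson law for the visits of a random grid to a set of measure about $K^{-d}$. In \S\ref{S:decay}, we deduce that grid sums become uniformly distributed as $d\to\infty$, for any ergodic process that is not a limit of periodic ones. The idea is to pass to a nilmanifold and move the process continuously there, by just enough to alter a large Poisson number of terms. In \S\ref{S:rigid}, we obtain measure rigidity without entropy. In \S\ref{S:lines}, we transfer the problem on rings to $\A^\Z$ by reading a configuration along a random line. We treat general LCA in \S\ref{S:general}, and two-term LCA in \S\ref{S:two}. Finally, in \S\ref{S:almost}, we verify the required arithmetic condition for almost every $N$.

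The proofs give no rate of convergence. For LCA with three or more terms, we reach almost all prime rings only under the Generalized Riemann Hypothesis.

\subsubsection*{Preliminaries \& Notation:}

Configurations are boldfaced, and $\A^{\Z/N}$ is identified with the set of points of period $N$ in $\A^\Z$. We write $[H]:=\{1,\dots,H\}$, and $\E$ denotes an expectation or a uniform average. Let $\M$ be the set of $\sigma$-invariant probability measures on $\A^\Z$.

\paragraph{Characters:} Let $e(t):=\exp(2\pi it/p)$ for $t\in\A$. The nontrivial characters of $\A^\Z$ are the maps $\bx\mapsto e((\Psi\bx)_0)$, where $\Psi$ is a nonzero Laurent polynomial in $\sigma$. Any such $\Psi$ has finite kernel.

\paragraph{Dilates:} For $k\in\Z$, let $\Phi_k:=\sum_f\varphi_f\sigma^{kf}$, and define $\Psi_k$ likewise. Then $\Phi^{p^i}=\Phi_{p^i}$. For $\bk\in\Z^d$, let
\[
\Phi_\bk\ :=\ \Phi_{k_1}\circ\cdots\circ\Phi_{k_d}\ =\ \sum_{\omega\in\F^d}\varphi_\omega\,\sigma^{\omega\cdot\bk},
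\qquad\text{where }\ \varphi_\omega:=\varphi_{\omega_1}\cdots\varphi_{\omega_d}\ne0 .
\]
We write $\langle\omega\rangle:=\omega_1+\cdots+\omega_d$.

\paragraph{Averages:} An \emph{averaging sequence} on a coset of a subgroup of $\Z^r$ is a sequence of probability measures on that coset which is asymptotically invariant, in total variation, under each element of the subgroup. Let $(X,\mu,T)$ be an invertible measure-preserving system, and let $\I_L$ be the $\sigma$-algebra of $T^L$-invariant sets. For bounded $f_1,\dots,f_r$, the mean ergodic theorem gives
\begin{equation}\label{MET}
\lim\ \E_{\mathbf n}\int\prod_{j=1}^r f_j\circ T^{Ln_j}\,d\mu\ =\ \int\prod_{j=1}^r\E(f_j|\I_L)\,d\mu
\end{equation}
along any averaging sequence on $\Z^r$. If $T$ is ergodic, then
\begin{equation}\label{cond}
\sum_{i=1}^L\E(f|\I_L)\circ T^i\ =\ L\int f\,d\mu,
\qquad\text{and hence}\qquad \|\E(f|\I_L)\|_\infty\ \le\ L\|f\|_1 .
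\end{equation}

\paragraph{Aperiodicity:} For $\mu\in\M$ and $L\ge1$, let
\[
\iota_L(\mu)\ :=\ \lim_{H\to\infty}\E_{n\in[H]}\,\mu[x_0\ne x_{Ln}]\ =\ 1-\sum_{t\in\A}\big\|\E(\one_{[x_0=t]}|\I_L)\big\|_2^2 .
\]
The \emph{aperiodicity} of $\mu$ is $\iota(\mu):=\inf_L\iota_L(\mu)$, the decreasing limit of $\iota_{n!}(\mu)$. By bounded convergence, $\iota(\mu)$ is the mean of $\iota$ over the ergodic components of $\mu$.

\section{A Poisson Law for Grids}\label{S:poisson}

Throughout \S\S\ref{S:poisson}--\ref{S:rigid}, fix a primitive LCA $\Phi$ as in \eqref{LCA}, and an integer $Q\ge1$. All constants may depend on $\Phi$ and $Q$. Let $(X,\mu,T)$ be ergodic, and let $f_\omega$ ($\omega\in\F^d$) be bounded functions. Their \emph{grid average} is
\[
\Av\Big[\prod_\omega f_\omega(z_\omega)\Big]\ :=\ \lim\ \E_{\bk}\int\prod_{\omega\in\F^d}f_\omega(T^{\omega\cdot\bk}z)\,d\mu(z),
\]
where the limit is taken along an averaging sequence on $(1+Q\Z)^d$. We use the theorem of Host and Kra \cite{HK}, in Leibman's version for several variables \cite{Leibman1}:

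\begin{itemize}
\item[\bf(HK)] {\sl The limit exists, and does not depend on the averaging sequence. There is a factor $\mathcal Z$ of $X$, which is an inverse limit of ergodic nilsystems, such that the limit is unchanged when each $f_\omega$ is replaced by $\E(f_\omega|\mathcal Z)$.}
\end{itemize}

The theorem is stated in \cite{Leibman1} for F{\o}lner sequences. Convergence along all of these implies uniform convergence over translates of large boxes, and therefore convergence along every averaging sequence. The functional $\Av$ extends linearly to finite sums of products, and respects pointwise inequalities. This section is devoted to the following estimate, which is uniform in the system.

\begin{prop}\label{poisson}
For any $\Lambda,\eps>0$, there is $d_0$ with the following property. Let $d\ge d_0$, let $(X,\mu,T)$ be ergodic, and let $w\ge0$ and $h_\omega$ ($\omega\in\F^d$) be functions on $X$ with
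\[
|h_\omega|\le1,\qquad \|1-h_\omega\|_1\le\Lambda K^{-d},\qquad \Re(1-h_\omega)\ge w .
\]
Then \ $\displaystyle\Big|\Av\Big[\prod_\omega h_\omega(z_\omega)\Big]\Big|\ \le\ \exp\Big(-\tfrac12K^d\int w\,d\mu\Big)+\eps$.
\end{prop}

We use the method of factorial moments, as is done for random subset sums in \cite{BCP}. Write a tuple $\omega^1,\dots,\omega^r\in\F^d$ as the rows of an $r\times d$ matrix. The \emph{type} of the tuple is the set $P\subset\F^r$ of columns of this matrix, and the tuple is \emph{generic} if $P=\F^r$. The \emph{rank} of $P$ is the dimension of the rational span of $P\cup\{(1,\dots,1)\}$.

\begin{lemma}\label{types}
If a tuple of distinct elements of $\F^d$ has type $P\ne\F^r$, and $P$ has rank $s$, then $\#P\le K^s-1$.
\end{lemma}

\begin{proof}
Choose $s$ coordinates onto which the span projects isomorphically. Then $P$ injects into $\F^s$. Suppose this injection is onto. Then $s<r$, because $P\neq\F^r$. On the span, any remaining coordinate is a linear form $\sum_jc_jv_j$ in the chosen ones, with $\sum_jc_j=1$, and this form maps $\F^s$ into $\F$. If two coefficients $c_i,c_j$ were nonzero, its image would contain a translate of $c_i\F+c_j\F$, which has at least $2K-1>K$ elements. So the form is one of the chosen coordinates. But then two rows coincide.
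\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}]
Let
\[
u_\omega:=1-h_\omega,\qquad v_\omega:=\E(u_\omega|\I_Q)\circ T^{\langle\omega\rangle},\qquad V:=\sum_\omega v_\omega .
\]
By \eqref{cond}, $|v_\omega|\le Q\Lambda K^{-d}$ and $|V|\le Q\Lambda$. Below, $o(1)$ tends to zero as $d\to\infty$, uniformly in the system and the functions.

\Claim{1}{For each fixed $r$, \ $\displaystyle\sum_{\omega^1,\dots,\omega^r\text{ \rm distinct}}\Av\Big[\prod_{j=1}^ru_{\omega^j}(z_{\omega^j})\Big]=\int V^r\,d\mu+o(1)$. The same holds with $|u_\omega|$ in place of $u_\omega$, and $V$ redefined accordingly.}

\noindent\emph{Proof.} Write $k_i=1+Qm_i$, so that $\omega^j\cdot\bk=\langle\omega^j\rangle+Q\,\omega^j\cdot\mathbf m$. Since $\Phi$ is primitive, $\F^r$ generates $\Z^r$. Thus, for a generic tuple, the map $\mathbf m\mapsto(\omega^j\cdot\mathbf m)_j$ is onto $\Z^r$. By \eqref{MET}, the term of such a tuple equals $\int\prod_jv_{\omega^j}\,d\mu$. Generic tuples have distinct entries, and there are at most $K^r(K^r-1)^d$ nongeneric tuples. So the generic terms sum to $\int V^r\,d\mu+o(1)$.

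Now consider tuples with distinct entries and a fixed type $P\ne\F^r$, of rank $s$. Let $J$ be a set of $s$ coordinates chosen as in Lemma \ref{types}. Bound $|u_{\omega^j}|$ by $2$ for $j\notin J$. By invariance of $\mu$, we may add a common integer $n$ to all exponents. As $(n,\bk)$ ranges over $\Z\times(1+Q\Z)^d$, the vector $(n+\omega^j\cdot\bk)_{j\in J}$ ranges over a coset of a subgroup of $\Z^J$, whose index $D$ is finite and depends only on $P$, $J$ and $Q$. The average of a nonnegative quantity over this coset is at most $D$ times its average over $\Z^J$. By \eqref{MET} with $L=1$, each term therefore has modulus at most $2^rD(\Lambda K^{-d})^s$. By Lemma \ref{types}, there are at most $(K^s-1)^d$ such terms, so their sum is $o(1)$. There are finitely many types. This argument applies equally to $|u_\omega|$. \ecp

Let $\Sym_r$ be the $r$th elementary symmetric polynomial. If complex numbers $u_i$ satisfy $|1-u_i|\le1$, then $|1-tu_i|\le1$ for $0\le t\le1$. Taylor's formula for $t\mapsto\prod_i(1-tu_i)$ then gives
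\[
\Big|\prod_i(1-u_i)-\sum_{r<R}(-1)^r\Sym_r(u_1,u_2,\dots)\Big|\ \le\ \Sym_R(|u_1|,|u_2|,\dots).
\]
Apply this to the numbers $u_\omega(z_\omega)$. By Claim 1, for each fixed $R$,
\[
\Big|\Av\Big[\prod_\omega h_\omega(z_\omega)\Big]-\int\sum_{r<R}\frac{(-V)^r}{r!}\,d\mu\Big|\ \le\ \frac{(Q\Lambda)^R}{R!}+o(1).
\]
Since $R$ is arbitrary, the grid average is $\int\exp(-V)\,d\mu+o(1)$.

As $\Phi$ is primitive, $\langle\omega\rangle$ equidistributes modulo $Q$ when $d\to\infty$. For large $d$, each residue is thus attained by at least $K^d/(2Q)$ values of $\omega$. By \eqref{cond},
\[
\Re V\ \ge\ \sum_\omega\E(w|\I_Q)\circ T^{\langle\omega\rangle}\ \ge\ \tfrac12K^d\int w\,d\mu. \qedhere
\]
\end{proof}

\section{Decay of Grid Averages}\label{S:decay}

For ergodic $\mu\in\M$, let
\[
W_d(\mu)\ :=\ \lim\ \E_{\bk}\int e\big((\Phi_\bk\bx)_0\big)\,d\mu(\bx).
\]
This is the grid average of the functions $\bx\mapsto e(\varphi_\omega x_0)$. The central result of the paper is:

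\begin{thm}\label{decay}
For any $\eps>0$, there exist $C$ and $d_0$ such that, for all $d\ge d_0$ and all ergodic $\mu\in\M$,
\[
\Big(\ \iota(\mu)\ge CK^{-d}\ \Big)\ \Longrightarrow\ \Big(\ |W_d(\mu)|\le\eps\ \Big).
\]
\end{thm}

\begin{example}
(a) The threshold has the right order. If $p=2$ and $\mu$ is Bernoulli with parameter $q$, then $\iota(\mu)=2q(1-q)$ and $W_d(\mu)=(1-2q)^{K^d}$.

(b) If $\Phi=1-\sigma$ and $Q=1$, then $W_d(\mu)$ is the $2^d$-th power of the Host--Kra seminorm of order $d$ of $e(x_0)$. Thus $\|f\|_{U^d}^{2^d}\to0$ for every nonconstant $\{\pm1\}$-valued function $f$ on a totally ergodic system. The closest results known to us concern seminorms near their maximum: for fixed $d$ in \cite{ET}, and uniformly in $d$ on the groups $(\Z/2)^n$ in \cite{BKSSZ}, where the scale $2^{-d}$ also appears.

(c) Let $\mu\in\M$ be totally ergodic and nonatomic. Then $\Psi\mu$ has the same properties for each $\Psi\ne0$, so $\iota(\Psi\mu)>0$. Hence $\lim\E_\bk\Phi_\bk\mu\to\eta$ as $d\to\infty$. In this sense, products of random dilates randomize $\mu$, whatever its entropy.\hfill$\diamondsuit$
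\end{example}

Let $Y=G/\Gamma$ be a compact nilmanifold with Haar measure $m$, and let $T$ be an ergodic translation by $\tau\in G$. Let $G^\circ$ be the identity component of $G$. Its orbits are the finitely many connected components of $Y$. As usual, we may assume that $G$ is generated by $G^\circ$ and $\tau$. We need two known facts.

\begin{itemize}
\item[\bf(N1)] {\sl If $\Z^r$ acts by translations on a compact nilmanifold, then every orbit closure is minimal and uniquely ergodic. If the action is ergodic, then it is minimal} \cite[\S2]{Leibman2}.
\item[\bf(N2)] {\sl For each $\ell$, the closure of $\{(z,T^nz,\dots,T^{\ell n}z)\ ;\ z\in Y,\ n\in\Z\}$ is invariant under the diagonal action of $G$.} Indeed, this closure is the Hall--Petresco nilmanifold, whose group contains the diagonal; see \cite{Ziegler} and \cite[\S5]{BHK}.
\end{itemize}

\begin{lemma}\label{symmetry}
There is a probability measure $\mathsf J$ on $Y^{\F^d}$, invariant under the diagonal action of $G^\circ$, such that $\Av[\prod_\omega f_\omega(z_\omega)]=\int\prod_\omega f_\omega(z_\omega)\,d\mathsf J$ for all bounded measurable functions $f_\omega$ on $Y$.
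\end{lemma}

\begin{proof}
Let $(n,\bk)\in\Z\times\Z^d$ act on the nilmanifold $Y^{\F^d}$ as translation by $(\tau^{n+\omega\cdot\bk})_\omega$. For $B\subset\Z^d$, let $Y(B)$ be the closure of $\{(T^{\omega\cdot\bk}z)_\omega\ ;\ z\in Y,\ \bk\in B\}$.

For each $\bk$, the set $Y(\Z\bk)$ is obtained from one of the sets in (N2) by selecting and repeating coordinates. So it is invariant under $G$, acting diagonally. Therefore $Y(\Z^d)$ is also invariant.

Since $T$ is minimal, the sets $Y(B)$, for $B$ a coset of $Q\Z^d$, are orbit closures for $\Z\times Q\Z^d$. By (N1), they are pairwise equal or disjoint. There are finitely many, and they cover $Y(\Z^d)$. As $G^\circ$ is connected, it preserves each of them, and in particular $Y_1:=Y((1+Q\Z)^d)$.

By (N1), $Y_1$ carries a unique $(\Z\times Q\Z^d)$-invariant probability measure $\mathsf J$. These translations and the diagonal copy of $G^\circ$ generate a nilpotent group, which is amenable and so preserves some probability measure on $Y_1$. That measure must be $\mathsf J$.

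By unique ergodicity, the averaged laws of $(T^{\omega\cdot\bk}z)_\omega$ converge to $\mathsf J$. This proves the formula for continuous $f_\omega$. All these laws have marginals $m$, so the general case follows by approximation in $L^1(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Assume $\eps\le1$. We will obtain the bound $3\eps$. Let $\gamma:=1-\cos(2\pi/p)\in(0,2]$. Choose an integer $M\ge\eps^{-2}$, and $\lambda>0$ with $\exp(-\gamma\lambda/4)\le\eps^2$. Set
\[
C:=(1+M^2)\lambda,\qquad \Lambda:=2(1+4M^2)\lambda,\qquad \delta:=\lambda K^{-d},
\]
and take $d_0$ from Proposition \ref{poisson}, applied with $\Lambda$ and $\eps^2$.

By (HK), there is a nilsystem factor $Y$ of $(\A^\Z,\mu,\sigma)$ such that, for each $c\in\A\setminus\{0\}$, the function $f_c:=\E(e(cx_0)|Y)$ is within $\eps K^{-d}$ of $\E(e(cx_0)|\mathcal Z)$ in $L^1$. Thus
\[
\Big|W_d(\mu)-\int F\,d\mathsf J\Big|\ \le\ \eps,\qquad\text{where }\ F\big((z_\omega)_\omega\big):=\prod_\omega f_{\varphi_\omega}(z_\omega).
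\]
It remains to show that $|\int F\,d\mathsf J|\le2\eps$.

Let $\pi(z)\in\mathbb R^{\A}$ be the conditional distribution of $x_0$ given $z\in Y$. If $t,t'$ are independent, with distributions $\pi(z)$ and $\pi(z')$, then $f_c(z)\overline{f_c(z')}=\E\,e(c(t-t'))$, and the probability that $t\ne t'$ is $q(z,z'):=1-\pi(z)\cdot\pi(z')$. Hence, for all $c\neq0$,
\begin{equation}\label{qbounds}
\Re\big(1-f_c(z)\overline{f_c(z')}\big)\ \ge\ \gamma\,q(z,z'),\qquad
\big|1-f_c(z)\overline{f_c(z')}\big|\ \le\ 2\,q(z,z').
\end{equation}
Let $\kappa:=\int q(z,z)\,dm$. This measures how far $x_0$ is from being a function on $Y$. For $g,g'\in G^\circ$,
\begin{equation}\label{Ddef}
D(g,g')\ :=\ \int q(gz,g'z)\,dm(z)\ =\ \kappa+\tfrac12\|\pi\circ g-\pi\circ g'\|_2^2 .
\end{equation}

\noindent{\bf Case 1: $\kappa\ge\delta$.} Let $w(z):=\frac{\delta}{\kappa}\cdot\frac\gamma2\,q(z,z)$. By \eqref{qbounds}, $1-|f_c|\ge\frac12(1-|f_c|^2)\ge w$. Also, $\int w\,dm=\gamma\delta/2$. Proposition \ref{poisson}, with $h_\omega=1-w$, gives
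\[
\Big|\int F\,d\mathsf J\Big|\ \le\ \Av\Big[\prod_\omega\big(1-w(z_\omega)\big)\Big]\ \le\ \exp(-\gamma\lambda/4)+\eps^2\ \le\ 2\eps.
\]

\noindent{\bf Case 2: $\kappa<\delta$.}

\Claim{1}{There are $g_0,\dots,g_{M-1}\in G^\circ$ with $\delta\le D(g_i,g_j)\le(1+4M^2)\delta$ whenever $i\ne j$.}

\noindent\emph{Proof.} The closed convex hull of $\{\pi\circ g\ ;\ g\in G^\circ\}$ in $L^2$ has a unique element $\bar\pi$ of least norm. It is $G^\circ$-invariant, and has the same integral as $\pi$ over each connected component of $Y$. So $\bar\pi$ is the conditional distribution of $x_0$ given the component. Some power $T^L$ preserves every component. Thus
\[
\sup_{g\in G^\circ}D(1,g)\ \ge\ 1-\int\pi\cdot\bar\pi\,dm\ =\ 1-\|\bar\pi\|_2^2\ \ge\ \iota_L(\mu)\ \ge\ (1+M^2)\delta .
\]
By \eqref{Ddef}, the function $g\mapsto\|\pi\circ g-\pi\|_2$ takes a value greater than $M\sqrt{2\delta}$. It is continuous and vanishes at the identity, and $G^\circ$ is connected. So for $0\le i<M$, it takes the value $i\sqrt{2\delta}$ at some $g_i$. For $i\ne j$, the triangle inequality gives
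\[
\sqrt{2\delta}\ \le\ \|\pi\circ g_i-\pi\circ g_j\|_2\ \le\ 2M\sqrt{2\delta}.
\]
Now use \eqref{Ddef} again. \ecp

For $i\neq j$, let $h_\omega(z):=f_{\varphi_\omega}(g_iz)\overline{f_{\varphi_\omega}(g_jz)}$ and $w(z):=\gamma\,q(g_iz,g_jz)$. By \eqref{qbounds} and Claim 1, Proposition \ref{poisson} applies, and gives
\begin{equation}\label{orth}
\Big|\int (F\circ g_i)\,\overline{(F\circ g_j)}\,d\mathsf J\Big|\ \le\ \exp(-\gamma\lambda/2)+\eps^2\ \le\ 2\eps^2 .
\end{equation}
Therefore
\[
\Big|\int F\,d\mathsf J\Big|^2\ \underset{(*)}{=}\ \Big|\int\frac1M\sum_iF\circ g_i\,d\mathsf J\Big|^2
\ \le\ \int\Big|\frac1M\sum_iF\circ g_i\Big|^2d\mathsf J
\ \underset{(\dagger)}{\le}\ \frac1M+2\eps^2\ \le\ 3\eps^2,
\]
where $(*)$ is by Lemma \ref{symmetry} and $(\dagger)$ is by \eqref{orth}.
\end{proof}

\section{Measure Rigidity without Entropy}\label{S:rigid}

A single LCA preserves many nonatomic measures in $\M$ besides $\eta$; see \cite{Einsiedler}. We now show that a progression of dilates preserves no others. Einsiedler and Fish \cite{EF} proved an entropy-free theorem in the same spirit for large multiplicative semigroups acting on the circle, by a different method.

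\begin{thm}\label{rigid}
Let $\Phi$ be primitive, and let $\nu\in\M$ satisfy $\Phi_k\nu=\nu$ for all positive $k\equiv1\pmod Q$. Then $\nu$ is a convex combination of $\eta$ and a measure carried by the periodic points.
\end{thm}

To apply Theorem \ref{decay}, we must rule out ergodic components which are limits of periodic measures. The next lemma does this both here and on rings. For $\mu\in\M$ and $a\in\Z$, let
\[
|\mu|:=\mu[x_0\ne0],\qquad
\rho_a(\mu):=\frac1{|\mu|}\sum_{m\in\mathbb D}\mu[x_0\ne0,\ x_{ma}\ne0],\qquad\text{where }\ \mathbb D:=(\F-\F)\setminus\{0\}.
\]
If $|\mu|=0$, set $\rho_a(\mu):=0$. Note that $\rho_a\le\#\mathbb D$.

\begin{lemma}\label{sparse}
Let $\mu$ be a random element of $\M$ such that $\Phi_a\mu$ has the same distribution as $\mu$. Then, for any $\alpha>0$,
\[
\Prob\big[\,0<|\mu|\le\alpha\,\big]\ \le\ (K+1)\ \E\big[\rho_a(\mu)\,\one_{|\mu|\le K\alpha}\big].
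\]
\end{lemma}

\begin{proof}
If $x_0\ne0$, and $x_{ma}=0$ for all $m\in\mathbb D$, then $(\Phi_a\bx)_{-fa}=\varphi_fx_0\ne0$ for every $f\in\F$. Taking two values of $f$, we obtain
\[
|\Phi_a\mu|\cdot\rho_a(\Phi_a\mu)\ \ge\ |\mu|\cdot\big(1-\rho_a(\mu)\big).
\]
Also, $|\Phi_a\mu|\le K|\mu|$. So whenever $0<|\mu|\le\alpha$, we have
\[
1\ \le\ \rho_a(\mu)\,\one_{|\mu|\le K\alpha}+K\rho_a(\Phi_a\mu)\,\one_{|\Phi_a\mu|\le K\alpha}.
\]
Take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
A nonzero Laurent polynomial $\Psi$ has finite kernel, so $\Psi\bx$ is periodic if and only if $\bx$ is. Hence the restriction of $\nu$ to the nonperiodic points is also invariant, and we may assume that $\nu$ gives no mass to periodic points. Each $\Psi\nu$ then satisfies the same hypotheses. So it is enough to prove that $\int e(x_0)\,d\nu=0$.

Let $\mu$ be a random ergodic component of $\nu$. By uniqueness of the ergodic decomposition, its distribution is invariant under each of the given $\Phi_k$.

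\Claim{1}{Almost surely, $\iota(\mu)>0$.}

\noindent\emph{Proof.} If $\mu'\in\M$ is ergodic, the mean ergodic theorem and \eqref{cond} give
\[
\lim_{H\to\infty}\E_{n\in[H]}\ \rho_{1+Qn}(\mu')\ \le\ \sum_{m\in\mathbb D}|m|\,Q\,|\mu'|.
\]
Fix $\ell\ge1$, and let $\mu':=(\sigma^\ell-1)\mu$. Then $|\mu'|=\mu[x_0\ne x_\ell]$, which is almost surely positive. Apply Lemma \ref{sparse} to $\mu'$, and average over $a=1+Qn$. We get
\[
\Prob\big[\,\mu[x_0\ne x_\ell]\le\alpha\,\big]\ \le\ C_1\alpha,
\]
with $C_1$ independent of $\ell$ and $\alpha$. If $\iota_L(\mu)<\alpha/2$, then for all large $H$, at least half of the $n\in[H]$ satisfy $\mu[x_0\ne x_{Ln}]\le\alpha$. By Markov's inequality and Fatou's lemma, $\Prob[\iota_L(\mu)<\alpha/2]\le2C_1\alpha$. Let $L\to\infty$ through the factorials, and then let $\alpha\to0$. \ecp

By invariance, $\int e(x_0)\,d\nu=\int e((\Phi_\bk\bx)_0)\,d\nu$ for all $\bk\in(1+Q\N)^d$. Averaging over $\bk$ gives $\int e(x_0)\,d\nu=\E\,W_d(\mu)$ for every $d$. By Claim 1, Theorem \ref{decay} and bounded convergence, the right side tends to zero.
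\end{proof}

\section{Cycles and Random Lines}\label{S:lines}

For $N$ prime to $p$, let $S_N$ be the group of powers of $p$ in $(\Z/N)^\times$. For $\xi\in\Z/N$, let
\[
\widehat S_N(\xi)\ :=\ \E_{a\in S_N}\exp(2\pi ia\xi/N).
\]
An infinite set $\R$ of integers prime to $p$ is \emph{expanding} if, for each $\theta>0$, there is an integer $L(\theta)\ge2$ such that
\begin{equation}\label{expand}
|\widehat S_N(\xi)|\le\theta\qquad\text{for all $N\in\R$ and all $\xi\in\Z/N$ with $L(\theta)\,\xi\ne0$.}
\end{equation}

A \emph{cycle} of $\Phi$ is a periodic $\Phi$-orbit $\Cyc\subset\A^{\Z/N}$. Its elements all have the same least spatial period. Since $\Phi^{p^i}=\Phi_{p^i}$,
\begin{equation}\label{permute}
\Phi_a\text{ permutes }\Cyc,\quad\text{for every }a\in S_N .
\end{equation}
A \emph{test sequence} for $(\Phi,\R)$ is a sequence of cycles $\Cyc_j\subset\A^{\Z/N_j}$, with $N_j\in\R$, whose least spatial periods tend to infinity.

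Choose $\by\in\Cyc$, $v\in\Z/N$ and $b\in S_N$ uniformly and independently. The \emph{line measure} $\lambda_\Cyc\in\M$ is the distribution of the sequence $(y_{v+nb})_{n\in\Z}$. The \emph{bias} of $\Cyc$ is
\[
\beta(\Cyc)\ :=\ \E_{\by,v}\,e(y_v)\ =\ \int e(x_0)\,d\lambda_\Cyc .
\]
The first of the following two results reduces the Main Theorem to a statement about bias. The second allows us to use Theorem \ref{decay}.

\begin{prop}\label{reduce}
Let $\Phi$ have span $g$, and write $\Phi=\sigma^f\circ\Phi'_g$, where $f=\min\F$ and $\Phi'$ is primitive. Let $\R$ consist of integers prime to $pg$. If $\beta(\Cyc_j)\to0$ for every test sequence for $(\Phi',\R)$, then $\Phi$ randomizes the rings $\R$.
\end{prop}

\begin{prop}\label{lines}
Let $\Phi$ be primitive, let $\R$ be expanding, and let $(\Cyc_j)$ be a test sequence such that $\lambda_{\Cyc_j}\to\lambda$. Then $\iota(\mu)>0$ for almost every ergodic component $\mu$ of $\lambda$.
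\end{prop}

\begin{proof}[Proof of Proposition \ref{reduce}]
Let $\by_j$ have least period $N_j\in\R$, with $N_j\to\infty$. Let $\nu_j$ be the Ces\`aro limit of $(\Phi^n\mu_{\by_j})_n$. Fix a Laurent polynomial $\Psi\ne0$, and define $\bz_j\in\A^{\Z/N_j}$ by $(\bz_j)_v:=(\Psi\by_j)_{gv}$.

The algebra $\A[t]/(t^{N_j}-1)$ is a product of fields, so $\Phi'$ is bijective on its image. Thus $\Phi'\bz_j$ lies on a cycle $\Cyc_j$ of $\Phi'$. The least period of a configuration is the size of its shift orbit, and $\Psi$ and $\Phi'$ have finite kernels. So the least spatial period of $\Cyc_j$ is at least a constant multiple of $N_j$, and $(\Cyc_j)$ is a test sequence. Since $v\mapsto gv$ permutes $\Z/N_j$,
\[
\int e((\Psi\bx)_0)\,d\nu_j\ =\ \beta(\Cyc_j)\ \longrightarrow\ 0 .
\]
Hence $\nu_j\to\eta$.

The limiting distribution of $\Phi^n\mu_{\by_j}$, as $n$ ranges over $\N$, is a probability measure on $\M$ with barycentre $\nu_j$. Any accumulation point of these measures has barycentre $\eta$. As $\eta$ is an extreme point of $\M$, that accumulation point is the point mass at $\eta$. The $\by_j$ were arbitrary, so the result follows.
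\end{proof}

For Proposition \ref{lines}, let $D_H(t):=\E_{n\in[H]}\exp(2\pi int)$.

\begin{lemma}\label{gap}
Let $\R$ be expanding. There exist $c_0>0$ and numbers $\eps_H\to0$ such that, for all $N\in\R$ and all nonzero $\xi\in\Z/N$,
\[
\text{\bf(a)}\quad \Re\widehat S_N(\xi)\le1-2c_0,\qquad\qquad
\text{\bf(b)}\quad \E_{b\in S_N}|D_H(b\xi/N)|^2\le\eps_H^2 .
\]
\end{lemma}

\begin{proof}
{\bf(a)} Let $L=L(\frac12)$. If $L\xi\neq0$, use \eqref{expand}. Otherwise each $a\xi/N$ is a noninteger multiple of $1/L$, so the real part is at most $\cos(2\pi/L)$.

{\bf(b)} Fix $\theta>0$, let $L=L(\theta)$, and let $M$ be the additive order of $\xi$. If $M\le L/\theta$, then $|D_H(b\xi/N)|\le M/H\le L/(\theta H)$. Otherwise, $L\xi$ has order greater than $1/\theta$. Then $L(n-n')\xi=0$ for a proportion at most $\theta+1/H$ of the pairs $n,n'\in[H]$. The left side of (b) equals $\E_{n,n'}\widehat S_N((n-n')\xi)$, so it is at most $2\theta+1/H$.
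\end{proof}

\begin{proof}[Proof of Proposition \ref{lines}]
Fix $L\ge1$. Let $\Cyc=\Cyc_j\subset\A^{\Z/N}$ have least spatial period greater than $L$, and let $\by\in\Cyc$ be uniformly random. Note that $\iota_L(\mu_\by)$ is the proportion of pairs $v,h\in\Z/N$ with $y_v\ne y_{v+Lh}$.

\Claim{1}{There is a function $\vartheta$, independent of $L$ and $j$, such that $\vartheta(\alpha)\to0$ as $\alpha\to0$, and $\Prob[\iota_L(\mu_\by)\le\alpha/2]\le\vartheta(\alpha)$.}

\noindent\emph{Proof.} Let $\bz:=\sigma^L\by-\by\neq0$. Comparing both $y_v$ and $y_{v+L}$ with $y_{v+Lh}$, we see that $0<|\mu_\bz|\le2\iota_L(\mu_\by)$. Let $A\subset\Z/N$ be the support of $\bz$, and normalize Fourier coefficients on $\Z/N$ as averages. For $m\in\mathbb D$,
\[
\E_{a\in S_N}\,\mu_\bz[x_0\ne0,\ x_{ma}\ne0]\ =\ \sum_\xi|\widehat\one_A(\xi)|^2\,\widehat S_N(m\xi)
\ \le\ \theta\,|\mu_\bz|+|m|\,L(\theta)\,|\mu_\bz|^2,
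\]
because at most $|m|L(\theta)$ frequencies satisfy $L(\theta)m\xi=0$. By \eqref{permute}, Lemma \ref{sparse} applies to $\mu_\bz$ for every $a\in S_N$. Averaging over $a$, we can take
\[
\vartheta(\alpha)\ :=\ (K+1)\,\inf_{\theta>0}\ \sum_{m\in\mathbb D}\big(\theta+|m|\,L(\theta)\,K\alpha\big).
\]
This tends to zero with $\alpha$. \ecp

To pass to the limit, we estimate $\iota_L$ by the locally constant function
\[
I_H(\bx)\ :=\ 1-\E_{i\in[L]}\sum_{t\in\A}\Big(\E_{n\in[H]}\one_{[x_{i+Ln}=t]}\Big)^2 .
\]
If $\mu\in\M$ is ergodic, then $I_H\to\iota_L(\mu)$ $\mu$-almost everywhere. Indeed, the limit exists by the ergodic theorem, is shift-invariant, and has mean $\iota_L(\mu)$.

\Claim{2}{For each $\by$, \ $\E_{v,b}\,\big|I_H\big((y_{v+nb})_n\big)-\iota_L(\mu_\by)\big|\ \le\ 2p\,\eps_H$.}

\noindent\emph{Proof.} Let $f_t(v):=\one_{[y_v=t]}$, and let $\bar f_t(v):=\E_{h\in\Z/N}f_t(v+Lh)$. For each $i$, Parseval's identity and Lemma \ref{gap}(b) give
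\[
\E_{v,b}\,\big|\E_{n\in[H]}f_t(v+ib+Lnb)-\bar f_t(v+ib)\big|^2
\ =\ \sum_{L\xi\ne0}|\widehat f_t(\xi)|^2\ \E_b|D_H(bL\xi/N)|^2\ \le\ \eps_H^2 .
\]
So $I_H$ is within $2p\,\eps_H$, in mean, of $1-\E_{i\in[L]}\sum_t\bar f_t(v+ib)^2$. Since $b$ is a unit, the points $v+ib$ ($i\in[L]$) meet all cosets of $L\cdot\Z/N$ equally often. Hence this last expression equals $\iota_L(\mu_\by)$. \ecp

Claims 1 and 2 give $\lambda_{\Cyc_j}[I_H<\alpha/4]\le\vartheta(\alpha)+8p\,\eps_H/\alpha$ for large $j$. The event is clopen, so the same bound holds for $\lambda$. Let $\mu$ be a random ergodic component of $\lambda$. Letting $H\to\infty$, we obtain $\Prob[\iota_L(\mu)<\alpha/4]\le\vartheta(\alpha)$ by Fatou's lemma. Let $L\to\infty$ through the factorials, and then let $\alpha\to0$.
\end{proof}

\section{Randomization by General LCA}\label{S:general}

We can now prove part (b) of the Main Theorem.

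\begin{thm}\label{general}
Let $\Phi$ be an LCA of span $g$, and let $\R$ be an infinite set of integers prime to $pg$. Suppose that either
\begin{itemize}
\item[\bf(i)] only finitely many primes divide elements of $\R$; or
\item[\bf(ii)] $\R$ consists of primes, and $\log\ord_N(p)/\log N\to1$ as $\R\ni N\to\infty$.
\end{itemize}
Then $\Phi$ randomizes the rings $\R$.
\end{thm}

For example, every primitive binary LCA randomizes the rings of length $3^n$. Under the Generalized Riemann Hypothesis, (ii) holds for a set of primes of relative density one \cite[Theorem 23]{KP}.

\begin{proof}
By Proposition \ref{reduce}, we may assume that $\Phi$ is primitive. It suffices to show that $\lambda=\eta$ whenever $(\Cyc_j)$ is a test sequence and $\lambda_{\Cyc_j}\to\lambda$.

\Claim{1}{In case {\rm(i)}, $\R$ is expanding, and there is $Q$ such that $\Phi_k\lambda=\lambda$ for all positive $k\equiv1\pmod Q$.}

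\noindent\emph{Proof.} Let $\mathcal P$ be the finite set of primes involved. Choose $r\ge1$ such that $q^2$ divides $p^r-1$ for all $q\in\mathcal P$. Let $Q$ be the largest divisor of $p^r-1$ composed of primes in $\mathcal P$. If $q^u$ exactly divides $Q$, with $q\in\mathcal P$, then $p^r$ generates the kernel of $(\Z/q^n)^\times\to(\Z/q^u)^\times$ for every $n\ge u$. For different $q$, these cyclic groups have coprime orders. So $p^r$ generates the kernel of $(\Z/NQ)^\times\to(\Z/Q)^\times$. Thus every $k\equiv1\pmod Q$ lies in $S_N$, for all $N\in\R$.

It follows that $S_N$ is invariant under adding $Q$. Hence $\widehat S_N(\xi)=0$ unless $Q\xi=0$, and $\R$ is expanding. Next, $\Phi_k$ sends $(y_{v+nb})_n$ to $((\Phi_{kb}\by)_{v+nb})_n$, and $kb\in S_N$. By \eqref{permute}, each $\lambda_{\Cyc_j}$ is $\Phi_k$-invariant. \ecp

\Claim{2}{In case {\rm(ii)}, $\R$ is expanding, and $\Phi_k\lambda=\lambda$ for all $k\ge1$.}

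\noindent\emph{Proof.} Expansion follows from the Gauss sum bound $|\widehat S_N(\xi)|\le\sqrt N/\#S_N$, valid for $\xi\ne0$.

Let $\Psi$ be a Laurent polynomial with $s\ge1$ terms, and put $B_\Psi(\by,b):=\E_v\,e((\Psi_b\by)_v)$. Let $N\in\R$ be large, and let $\chi$ be a nontrivial multiplicative character modulo $N$. Then
\[
\big|\E_{b\in\Z/N}\,\chi(b)B_\Psi(\by,b)\big|\ \underset{(*)}{\le}\ \|\chi\|_{U^s(\Z/N)}\ \underset{(\dagger)}{=}\ O_s\big(N^{-1/2^{s+1}}\big).
\]
Here $(*)$ is the generalized von Neumann inequality \cite[\S1.3]{Tao}, applied to the pairwise independent linear forms $b$ and $v+ib$, where $i$ runs over the $s$ exponents of $\Psi$. For $(\dagger)$, expand the Gowers norm as an average over cubes. All but a proportion $O_s(1/N)$ of the choices of side lengths give distinct vertices. For these, the average over the base point is $O_s(N^{-1/2})$ by Weil's bound \cite[Theorem 11.23]{IK}.

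Expand the indicator of a coset of $S_N$ in the characters that are trivial on $S_N$. There are $N^{o(1)}$ of these. So the average of $B_\Psi(\by,b)$ over $b$ in any coset is within $o(1)$ of its average over $(\Z/N)^\times$, uniformly in $\by$ and in the coset. Applying this to $\Psi\Phi_k$ and to $\Psi$, with $N=N_j$, we get
\begin{align*}
\int e((\Psi\Phi_k\bx)_0)\,d\lambda_{\Cyc_j}
&\ =\ \E_{b\in k^{-1}S_N}\,\E_\by\,B_\Psi(\Phi_{kb}\by,b)+o(1)\\
&\ \underset{(\ddagger)}{=}\ \E_{b\in k^{-1}S_N}\,\E_\by\,B_\Psi(\by,b)+o(1)
\ =\ \int e((\Psi\bx)_0)\,d\lambda_{\Cyc_j}+o(1),
\end{align*}
where $(\ddagger)$ is by \eqref{permute}. Thus $\Phi_k\lambda$ and $\lambda$ have the same Fourier coefficients. \ecp

In both cases, Proposition \ref{lines} applies. An ergodic measure on a periodic orbit has aperiodicity zero, so $\lambda$ gives no mass to periodic points. By Theorem \ref{rigid}, $\lambda=\eta$.
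\end{proof}

\section{Randomization by Two-Term LCA}\label{S:two}

When $S_N$ is small, we cannot show directly that the line measures are invariant under the dilates. For a two-term LCA, however, grids are cubes, and the Cauchy--Schwarz inequality takes the place of invariance.

\begin{thm}\label{two}
Let $\Phi$ be a two-term LCA of span $g$. Then $\Phi$ randomizes every expanding set of rings whose lengths are prime to $g$.
\end{thm}

A \emph{cube in $[H]$} is a pair $(n,\bk)\in\Z\times\Z^d$ such that $n+\omega\cdot\bk\in[H]$ for all $\omega\in\{0,1\}^d$. Let $\E_{n,\bk}$ denote the average over these cubes, and put
\[
u_{d,H}(\bx)\ :=\ \max_{c\in\A\setminus\{0\}}\ \E_{n,\bk}\prod_{\omega\in\{0,1\}^d}e\big((-1)^{\langle\omega\rangle}c\,x_{n+\omega\cdot\bk}\big).
\]
Each of these averages is the $2^d$-th power of a normalized Gowers norm on $[H]$, so it lies in $[0,1]$. The Gowers--Cauchy--Schwarz inequality \cite{Gowers} says that, for any sequences $\bx^\omega$ and nonzero $c_\omega\in\A$,
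\begin{equation}\label{GCS}
\Big|\E_{n,\bk}\prod_\omega e\big(c_\omega\,x^\omega_{n+\omega\cdot\bk}\big)\Big|\ \le\ \prod_\omega u_{d,H}(\bx^\omega)^{2^{-d}} .
\end{equation}

\begin{lemma}\label{local}
Let $\alpha,\eps_1>0$. For all sufficiently large $d$, the following holds. If $\mu\in\M$ has $\iota(\mu)\ge\alpha$, and $L\ge1$, then
\[
\liminf_{H\to\infty}\ \mu\big[\,u_{d,H}\big((x_{Ln})_n\big)\le\eps_1\,\big]\ \ge\ 3\alpha/8 .
\]
\end{lemma}

\begin{proof}
The distribution $\mu'$ of $(x_{Ln})_n$ satisfies $\iota_{L'}(\mu')=\iota_{LL'}(\mu)\ge\alpha$ for all $L'$. So we may assume $L=1$. The ergodic components $\mu''$ with $\iota(\mu'')\ge\alpha/2$ have total weight at least $\alpha/2$. Fix one of them.

The number of cubes in $[H]$ with a given $\bk$ is $\max\{0,\,H-\sum_i|k_i|\}$. These weights, once normalized, form an averaging sequence on $\Z^d$. Apply Theorem \ref{decay}, with the automaton $1-\sigma$ and $Q=1$, to the image of $\mu''$ under multiplication by each $c\ne0$. If $d$ is large in terms of $\alpha$ and $\eps_1$, we get $\limsup_H\int u_{d,H}\,d\mu''\le\eps_1/4$. By Markov's inequality, $\liminf_H\mu''[u_{d,H}\le\eps_1]\ge3/4$. Integrate over the components, using Fatou's lemma.
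\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Proposition \ref{reduce}, we may assume that $\Phi=\varphi_0+\varphi_1\sigma$. Let $(\Cyc_j)$ be a test sequence. We must show that $\beta(\Cyc_j)\to0$. Passing to subsequences, we may assume that $\lambda_{\Cyc_j}\to\lambda$. Let $\mu$ be a random ergodic component of $\lambda$.

Fix $\eps\in(0,1)$, and choose parameters in the following order.
\begin{enumerate}
\item By Proposition \ref{lines}, choose $\alpha>0$ with $\Prob[\iota(\mu)\ge\alpha]\ge1-\eps$.
\item Choose $\eps_1\in(0,1)$ with $\eps_1^{\alpha/16}\le\eps$.
\item Choose $d$ as in Lemma \ref{local}, and so large that $(16/\alpha)^2(1-c_0)^d\le\eps$, with $c_0$ from Lemma \ref{gap}.
\item Let $\theta:=\eps/(2d)$ and $L:=L(\theta)$.
\item Let $\mathfrak B_H:=\{\bx\ ;\ u_{d,H}((x_{Ln})_n)\le\eps_1\}$. By Lemma \ref{local}, choose $H$ such that $\Prob[\mu(\mathfrak B_H)>\alpha/4]>1-2\eps$.
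\end{enumerate}
Write $N=N_j$. For $\by\in\Cyc_j$ and $b\in S_N$, let
\[
A(\by,b)\ :=\ \{v\in\Z/N\ ;\ (y_{v+nb})_n\in\mathfrak B_H\}.
\]
Call $\by$ \emph{good} if $A(\by,b)$ has density at least $\alpha/8$ in $\Z/N$ for some $b\in S_N$.

\Claim{1}{For large $j$, a proportion at least $1-4\eps$ of the elements of $\Cyc_j$ are good.}

\noindent\emph{Proof.} By the ergodic theorem, there is $H'$ such that the clopen set
\[
\mathfrak C\ :=\ \{\bx\ ;\ \E_{n\in[H']}\one_{\mathfrak B_H}(\sigma^n\bx)>\alpha/4\}
\]
has $\lambda(\mathfrak C)>1-2\eps$. The same inequality holds for $\lambda_{\Cyc_j}$ when $j$ is large. By Markov's inequality, a proportion at least $1-4\eps$ of the pairs $(\by,b)$ have $(y_{v+nb})_n\in\mathfrak C$ for at least half of all $v$. For such a pair, averaging over $v$ shows that $A(\by,b)$ has density at least $\alpha/8$. \ecp

By \eqref{permute}, $\beta(\Cyc_j)=\E_\by\,\Theta(\by)$, where
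\[
\Theta(\by)\ :=\ \E_{\ba\in S_N^d}\,\E_v\prod_{\omega\in\{0,1\}^d}e\big(\varphi_\omega\,y_{v+\omega\cdot\ba}\big).
\]

\Claim{2}{If $\by$ is good, then $|\Theta(\by)|\le3\eps$.}

\noindent\emph{Proof.} Fix $b$ such that $A:=A(\by,b)$ has density $\delta_A\ge\alpha/8$.

We first perturb the sides of the cube. If $f,f'$ are functions on $\Z/N$ bounded by $1$, and $h\in\Z/N$, then \eqref{expand} and Parseval's identity give
\begin{align*}
&\Big|\E_{a\in S_N}\E_v\,f(v)\big(f'(v+a+Lh)-f'(v+a)\big)\Big|\\
&\qquad\le\ \sum_\xi|\widehat f(-\xi)|\,|\widehat{f'}(\xi)|\,|\widehat S_N(\xi)|\,\big|\exp(2\pi iLh\xi/N)-1\big|\ \le\ 2\theta .
\end{align*}
When all sides but $a_i$ are fixed, the product defining $\Theta(\by)$ has the form $f(v)f'(v+a_i)$. So for any $(n,\bk)$, we may replace each $a_i$ in turn by $a_i+Lbk_i$, at a total cost of at most $2d\theta=\eps$. Replacing $v$ by $v+Lbn$ costs nothing. Averaging over the cubes in $[H]$, we obtain
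\[
|\Theta(\by)|\ \le\ \eps+\E_{\ba,v}\Big|\E_{n,\bk}\prod_\omega e\big(\varphi_\omega\,y_{v+\omega\cdot\ba+Lb(n+\omega\cdot\bk)}\big)\Big|
\ \underset{(*)}{\le}\ \eps+\E_{\ba,v}\ \eps_1^{\,r(v,\ba)} .
\]
Here $r(v,\ba):=\E_\omega\one_A(v+\omega\cdot\ba)$, and $(*)$ is by \eqref{GCS} and the definition of $A$.

The mean of $r$ is $\delta_A$. By Lemma \ref{gap}(a), its variance is
\[
\sum_{\xi\ne0}|\widehat\one_A(\xi)|^2\Big(\frac{1+\Re\widehat S_N(\xi)}2\Big)^d\ \le\ (1-c_0)^d .
\]
By Chebyshev's inequality and the choice of $d$, we have $r\ge\alpha/16$ with probability at least $1-\eps$. Hence $\E\,\eps_1^{\,r}\le2\eps$. \ecp

Claims 1 and 2 give $|\beta(\Cyc_j)|\le7\eps$ for all large $j$.
\end{proof}

\section{Almost Every Ring}\label{S:almost}

It remains to find large expanding sets. We will prove part (a) of the Main Theorem:

\begin{thm}\label{almost}
Let $\Phi$ be a two-term LCA of span $g$.
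\begin{itemize}
\item[\bf(a)] $\Phi$ randomizes a set of rings which has relative density one among the integers prime to $pg$.
\item[\bf(b)] If $0<\delta\le\frac13$, then $\Phi$ randomizes the set of primes $N\nmid pg$ with $\ord_N(p)\ge N^\delta$. This set omits only $O(X^{2/3})$ primes up to $X$.
\end{itemize}
\end{thm}

\begin{lemma}\label{bourgain}
Let $\delta,M_0>0$. Let $\R$ be an infinite set of integers prime to $p$, such that $\ord_M(p)\ge M^\delta$ for every divisor $M\ge M_0$ of every element of $\R$. Then $\R$ is expanding.
\end{lemma}

\begin{proof}
Bourgain \cite{Bourgain} proved that for each $\delta>0$ there is $\delta'>0$ with the following property. If $M$ is a sufficiently large integer, $S$ is a subgroup of $(\Z/M)^\times$ with $\#S\ge M^\delta$, and $u$ is prime to $M$, then
\[
\big|\E_{a\in S}\exp(2\pi iau/M)\big|\ \le\ M^{-\delta'} .
\]
If $\xi\in\Z/N$ has additive order $M$, then $\widehat S_N(\xi)$ is such an average, with $S=S_M$. So $|\widehat S_N(\xi)|\le\theta$ once $M$ exceeds some integer $M(\theta)\ge2$. Take $L(\theta):=M(\theta)!$.
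\end{proof}

\begin{lemma}\label{sum}
The number of primes $\ell\le X$ with $\ord_\ell(p)<\ell^{1/3}$ is $O(X^{2/3})$. Furthermore, if $\mathcal B$ is the set of integers $M$ prime to $p$ with $\ord_M(p)<M^{1/4}$, then $\sum_{M\in\mathcal B}1/M<\infty$.
\end{lemma}

\begin{proof}
We follow Kurlberg and Pomerance \cite[\S2]{KP}. Call a prime $\ell\neq p$ \emph{bad} if $\ord_\ell(p)<\ell^{1/3}$. A bad prime $\ell\le X$ divides $\prod_{r\le X^{1/3}}(p^r-1)$, and this product has $O(X^{2/3})$ prime factors. This proves the first assertion.

Write $M=M_1M_2$, where $M_1$ is the product of the primes which are not bad and which divide $M$ exactly once. Each prime factor of $M_2$ is bad or repeated. By an Euler product, the sum of $M_2^{-3/4}$ over all possible values of $M_2$ converges. So only $O(X^{1-1/40})$ integers $M\le X$ have $M_2>X^{1/10}$.

Let $\mathsf{ex}(M)$ be the exponent of $(\Z/M)^\times$, that is, Carmichael's function. By \cite[Lemma 5]{KP},
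\[
\ord_M(p)\ \ge\ \frac{\mathsf{ex}(M)}M\prod_{\ell\mid M}\ord_\ell(p)\ \ge\ \frac{\mathsf{ex}(M)}M\,M_1^{1/3}.
\]
By \cite[Lemma 10]{KP}, we have $\mathsf{ex}(M)>M\exp(-(\log\log M)^3)$ for all but $O(X/\log^{10}X)$ integers $M\le X$. Thus, for large $X$, all but $O(X/\log^{10}X)$ of the integers $M\in(X/2,X]$ prime to $p$ satisfy
\[
\ord_M(p)\ \ge\ \exp\big(-(\log\log X)^3\big)\,\big(X^{9/10}/2\big)^{1/3}\ \ge\ M^{1/4}.
\]
Summing over $X=2^n$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Part (b) follows from Theorem \ref{two} and Lemmas \ref{bourgain} and \ref{sum}.

For (a), let $\R_i$ be the set of integers prime to $pg$ which have no divisor $M\in\mathcal B$ with $M\ge i$. These sets increase with $i$. By Lemma \ref{sum}, their lower relative densities tend to $1$. By Lemma \ref{bourgain} and Theorem \ref{two}, $\Phi$ randomizes $\R_i$ for all large $i$, say $i\ge i_0$.

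Let $(U_i)$ be a decreasing neighbourhood basis at $\eta$. Choose $X_i$ such that, whenever $\by$ has least period $N\in\R_i$ with $N\ge X_i$, we have $\Phi^n\mu_\by\in U_i$ for a set of $n$ of density at least $1-1/i$. Let
\[
\R\ :=\ \bigcup_{i\ge i_0}\ \R_i\cap[X_i,\infty).
\]
Then $\R$ has relative density one. For fixed $i$, each $N\in\R$ with $N\ge X_i$ lies in $\R_{i'}\cap[X_{i'},\infty)$ for some $i'\ge i$. So $\Phi$ randomizes $\R$.
\end{proof}

\begin{example}\label{X:bad}
Both restrictions on $N$ are needed. Let $p=2$ and $\Phi=1+\sigma$, and let $\by\in\A^{\Z/N}$ have a single $1$, at the origin.

(a) If $N$ is even, then $\Phi^{2n}\by$ vanishes at every odd site, so $\by$ is not randomized.

(b) If $N=2^r-1$, then $\Phi^{2^r}=\Phi$ on the ring, so the sequence $(\Phi^n\by)_{n\ge1}$ has period $N$. If $n$ has $s$ nonzero binary digits, then $\Phi^n\by$ has at most $2^s$ ones, by Lucas's theorem. Summing over $1\le n\le N$, the mean density of ones is at most $3^r/N^2$, which tends to zero. These cycles converge to the point mass at the zero configuration.\hfill$\diamondsuit$
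\end{example}

Since the theorem allows no exceptional configurations, it also bounds exponential sums. In the following corollary, the group $U_N$ is not known to be as large as any fixed positive power of the size of the field (compare \cite{GS,BS}), so the usual estimates for sums over subgroups do not apply.

\begin{cor}
Let $\R$ be either of the sets in Theorem \ref{almost}, for $\Phi=1+\sigma$. For $N\in\R$ with $N>2$, let $\zeta$ be a primitive $N$th root of unity in characteristic $p$. Let $\mathbb K_N$ be the field generated by $\zeta$, and let $U_N\subset\mathbb K_N^\times$ be the group generated by $\zeta$ and $1+\zeta$. Then
\[
\max_\psi\ \Big|\sum_{u\in U_N}\psi(u)\Big|\ =\ o(\#U_N)\qquad\text{as }\ \R\ni N\to\infty,
\]
where $\psi$ runs over the nontrivial additive characters of $\mathbb K_N$.
\end{cor}

\begin{proof}
Write $\psi(u)=e(\operatorname{Tr}(cu))$ with $c\ne0$, and let $y_v:=\operatorname{Tr}(c\,\zeta^v)$. The powers of $\zeta$ span $\mathbb K_N$, so $\by$ has least period $N$. Since $(\Phi^n\by)_v=\operatorname{Tr}(c\,(1+\zeta)^n\zeta^v)$, the mean of $\psi$ over $U_N$ is the time average of $\int e(x_0)\,d(\Phi^n\mu_\by)$. By Theorem \ref{almost}, this tends to zero uniformly in $c$.
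\end{proof}

\end{document}
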